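\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}

\title[A short proof of two cases of the Alessandrini--Bassanelli conjecture]{A short proof of the Alessandrini--Bassanelli conjecture for nilpotent complex structures and holomorphically parallelizable solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lo Giudice and Mainenti showed that a $p$-K\"ahler manifold is $q$-K\"ahler for all $q\ge p$, provided it is a nilmanifold with a nilpotent complex structure or a holomorphically parallelizable solvmanifold. We give a short proof of their theorem from Stokes' theorem and linear algebra. It needs no induction on the dimension, no symmetrization and no computation of structure constants.
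\end{abstract}

\maketitle

\section{Introduction}

A $p$-K\"ahler structure on a complex manifold of complex dimension $n$ is a closed real $(p,p)$-form that is \emph{transverse}, that is, positive on all complex tangent subspaces of dimension $p$. The notion goes back to \cite{AA}. It corresponds to K\"ahler metrics for $p=1$ and to balanced metrics for $p=n-1$. The following conjecture compares the different values of $p$.

\begin{conjecture}[Alessandrini--Bassanelli; see {\cite{AB}, \cite[Conjecture 1.1]{LM}}]\label{conj}
A $p$-K\"ahler manifold of complex dimension $n$ is $q$-K\"ahler whenever $p\le q\le n$.
\end{conjecture}

Lo Giudice \cite{LG} verified it for certain holomorphically parallelizable nilmanifolds. Our purpose is to give a simpler proof of the following more general result of Lo Giudice and Mainenti.

\begin{maintheorem}[\cite{LM}]
Conjecture \ref{conj} is true for
\begin{enumerate}
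\item\label{nil} nilmanifolds with a nilpotent complex structure;
\item\label{solv} holomorphically parallelizable solvmanifolds.
\end{enumerate}
\end{maintheorem}

The proof in \cite{LM} first passes to the Lie algebra by symmetrization, and then looks for many closed $(1,0)$-forms. In case \eqref{nil} these come from an induction on $n$, which uses low-dimensional results of \cite{FM,LG}, a reduction from \cite{FM} and the obstruction of Sferruzza and Tardini \cite{ST}. In case \eqref{solv} they come from solving for the structure constants in Nakamura's triangular basis \cite{Nak}.

We work directly with the given $p$-K\"ahler form $\Omega$ and with a single space $W$ of invariant $(1,0)$-forms, of dimension $n-p+1$. In case \eqref{nil} no closed $(1,0)$-forms are needed: integration against $\Omega$ defines a $(1,1)$-form $\omega$ that is positive because $\Omega$ is transverse, and closed because $\Omega$ is closed. In case \eqref{solv}, two applications of the Leibniz rule show that $W$ consists of closed forms, which again gives such an $\omega$. In both cases the required $q$-K\"ahler structure is $\Omega\wedge\omega^{q-p}$.

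\smallskip
Several ideas come from earlier work. Lemma \ref{wedge} is \cite[Lemma 3.5]{LM}, iterated, and wedging with a K\"ahler form of a quotient Lie algebra appears in \cite[Proposition 4.6]{LM} for central ideals. Proposition \ref{push} is a version of integration along the fibres \cite[Proposition 2.6]{AA}. It carries out at once the successive reductions by central ideals of \cite[Proposition 3.3]{FM} and \cite[Proposition 4.5]{LM}, together with the averaging of \cite{Bel} and \cite[Lemma 2.4]{FM}. The first step of Lemma \ref{closed} is the obstruction of \cite[Remark 2.3]{AB}, which is also the starting point of \cite[Lemma 5.2]{LM}; the second step replaces the computation made there. None of these results is assumed below.

\smallskip
Section \ref{secPrel} fixes the definitions, and Section \ref{secPos} contains the positivity lemma. Items \eqref{nil} and \eqref{solv} are proved in Sections \ref{secNil} and \ref{secSolv}, respectively.

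\section{Preliminaries}\label{secPrel}

Throughout, $M$ is a compact connected complex manifold of complex dimension $n$, with its natural orientation. A $(k,0)$-covector $\eta$ is \emph{decomposable} if it is a product $\theta^1\wedge\dots\wedge\theta^k$ of $(1,0)$-covectors. In that case
\begin{equation}\label{dec}
i^{k^2}\eta\wedge\bar\eta=(i\theta^1\wedge\bar\theta^1)\wedge\dots\wedge(i\theta^k\wedge\bar\theta^k).
\end{equation}

\begin{definition}
Let $1\le p\le n$. A real $(p,p)$-form $\Omega$ is \emph{transverse} if, at each point,
\[
i^{(n-p)^2}\,\Omega\wedge\eta\wedge\bar\eta>0
\]
for every non-zero decomposable $(n-p,0)$-covector $\eta$. A closed transverse $(p,p)$-form is a \emph{$p$-K\"ahler structure}.
\end{definition}

Any positive volume form is an $n$-K\"ahler structure, so Conjecture \ref{conj} is trivial for $p\ge n-1$.

We use two standard facts about a vector space $E$ of dimension $N$: the wedge pairing $\Lambda^kE\times\Lambda^{N-k}E\to\Lambda^NE$ is perfect, and every element of $\Lambda^{N-1}E$ is decomposable.

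\subsection{Compact quotients of Lie groups}
A \emph{nilmanifold} (resp.\ \emph{solvmanifold}) is a compact quotient $\Gamma\backslash G$ of a simply connected nilpotent (resp.\ solvable) Lie group by a discrete subgroup. Left-invariant forms on $G$ descend to the quotient, and linearly independent ones are independent at every point.

\begin{definition}[\cite{CFGU}]
An invariant complex structure on a nilmanifold is \emph{nilpotent} if the invariant $(1,0)$-forms have a basis $\varphi^1,\dots,\varphi^n$ with
\begin{equation}\label{nilp}
d\varphi^j\in\Lambda^2\langle\varphi^1,\bar\varphi^1,\dots,\varphi^{j-1},\bar\varphi^{j-1}\rangle,\qquad j=1,\dots,n.
\end{equation}
\end{definition}

As in \cite{LM}, a \emph{holomorphically parallelizable solvmanifold} is a solvmanifold $\Gamma\backslash G$ where $G$ is a complex Lie group, with the induced complex structure. Its invariant $(1,0)$-forms make up the complex dual $\g^*$ of the complex Lie algebra $\g$ of $G$. For $\varphi\in\g^*$, the form $d\varphi\in\Lambda^2\g^*$ is given by $d\varphi(X,Y)=-\varphi([X,Y])$.

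\begin{remark}
This covers every complex structure on a solvmanifold with holomorphically trivial tangent bundle. Indeed, by \cite{Wang}, such a compact complex manifold is the quotient of a simply connected complex Lie group by a discrete subgroup. This group is the universal cover of a solvmanifold, hence contractible, so its Levi factor is trivial.
\end{remark}

\section{Positivity of wedge products}\label{secPos}

The following lemma reduces the problem to finding one closed semipositive $(1,1)$-form of large enough rank.

\begin{lemma}\label{wedge}
Let $\Omega$ be a $p$-K\"ahler structure on $M$, and let $\theta^1,\dots,\theta^m$ be pointwise independent $(1,0)$-forms, with $m\ge n-p$. If $\omega=i\sum_j\theta^j\wedge\bar\theta^j$ is closed, then $\Omega\wedge\omega^{q-p}$ is a $q$-K\"ahler structure for $p\le q\le n$.
\end{lemma}

\begin{proof}
These forms are real and closed. It suffices to show that $\Psi\wedge\omega$ is transverse whenever $\Psi$ is a transverse $(r,r)$-form with $p\le r<n$. For a non-zero decomposable $(n-r-1,0)$-covector $\eta$, identity \eqref{dec} gives
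\[
i^{(n-r-1)^2}\,\Psi\wedge\omega\wedge\eta\wedge\bar\eta
=\sum_{j=1}^m i^{(n-r)^2}\,\Psi\wedge(\theta^j\wedge\eta)\wedge\overline{(\theta^j\wedge\eta)}.
\]
The $j$-th term is zero if $\theta^j$ lies in the span of the factors of $\eta$, and positive otherwise. This span has dimension $n-r-1<m$, so some term is positive.
\end{proof}

\section{Nilmanifolds}\label{secNil}

Given pointwise independent $(1,0)$-forms $\varphi^1,\dots,\varphi^m$ on $M$, let $W$ be their span over $\C$. Let $B=\Lambda(W\oplus\overline W)$ be the algebra of constant-coefficient forms in the $\varphi^j$ and $\bar\varphi^j$. We write $B^k$ and $B^{r,s}$ for its parts of degree $k$ and bidegree $(r,s)$. The line $B^{2m}$ is spanned by
\[
\nu=(i\varphi^1\wedge\bar\varphi^1)\wedge\dots\wedge(i\varphi^m\wedge\bar\varphi^m).
\]

\begin{proposition}\label{push}
Let $\Omega$ be a $p$-K\"ahler structure on $M$, with $p<n$, and let $m=n-p+1$. If $dB\subset B$ and $dB^{2m-1}=0$, then $W$ has a basis $\theta^1,\dots,\theta^m$ such that $\omega=i\sum_j\theta^j\wedge\bar\theta^j$ is closed.
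\end{proposition}

\begin{proof}
Since the pairing $B^{1,1}\times B^{m-1,m-1}\to\C\nu$ is perfect, there is a unique $\omega\in B^{1,1}$ such that
\begin{equation}\label{omega}
\omega\wedge\beta=\Big(\int_M\Omega\wedge\beta\Big)\,\nu
\end{equation}
for all $\beta\in B^{m-1,m-1}$. By uniqueness, $\omega$ is real. For $\beta$ of bidegree $(m,m-2)$ or $(m-2,m)$ both sides vanish, so \eqref{omega} holds for all $\beta\in B^{2m-2}$.

Diagonalize $\omega=i\sum_j\lambda_j\,\theta^j\wedge\bar\theta^j$ in a basis of $W$, and take $\beta=\bigwedge_{l\ne j}i\theta^l\wedge\bar\theta^l$ in \eqref{omega}. The left side is $\lambda_j$ times a positive multiple of $\nu$, and the integral is positive by transversality. Hence $\lambda_j>0$, and we rescale $\theta^j$ so that $\lambda_j=1$.

Finally, let $\gamma\in B^{2m-3}$. Then $\omega\wedge\gamma\in B^{2m-1}$ is closed, so \eqref{omega} and Stokes' theorem give
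\[
d\omega\wedge\gamma=-\omega\wedge d\gamma=-\Big(\int_M d(\Omega\wedge\gamma)\Big)\,\nu=0.
\]
As $d\omega\in B^3$ and $\gamma$ is arbitrary, $d\omega=0$.
\end{proof}

\begin{theorem}
A $p$-K\"ahler nilmanifold with a nilpotent complex structure is $q$-K\"ahler for $p\le q\le n$.
\end{theorem}

\begin{proof}
We may assume $p<n$. Let $W$ be spanned by the first $m=n-p+1$ forms of a basis satisfying \eqref{nilp}. Then $dB\subset B$. The differential of a monomial in $B^{2m-1}$ is a sum of terms, in each of which one generator $\varphi^j$ or $\bar\varphi^j$ is replaced by its differential. By \eqref{nilp}, such a term no longer involves that generator. It therefore has degree $2m$ in $2m-1$ generators, and vanishes. Thus $dB^{2m-1}=0$, and we conclude by Proposition \ref{push} and Lemma \ref{wedge}.
\end{proof}

\section{Holomorphically parallelizable solvmanifolds}\label{secSolv}

When the differentials of the forms in $W$ have type $(2,0)$, we can show that they vanish.

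\begin{lemma}\label{closed}
Let $\Omega$ be a $p$-K\"ahler structure on $M$, with $p\le n-2$. Let $W$ be the span over $\C$ of $m=n-p+1$ pointwise independent $(1,0)$-forms. If $dW\subset\Lambda^2W$, then $dW=0$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Lambda^{m-2}W$. Then $d\alpha\in\Lambda^{m-1}W$ is a decomposable $(n-p,0)$-form, and by Stokes' theorem
\[
\int_M\Omega\wedge d\alpha\wedge\overline{d\alpha}=\int_M d\big(\Omega\wedge\alpha\wedge d\bar\alpha\big)=0.
\]
Transversality forces $d\alpha=0$.

Now take any $\psi^1,\dots,\psi^{m-1}\in W$. Put $\beta=\psi^1\wedge\dots\wedge\psi^{m-1}$, and let $\alpha_j$ be the same product with $\psi^j$ omitted. Since $\beta=(-1)^{j-1}\psi^j\wedge\alpha_j$ and $\alpha_j$ is closed by the first step,
\begin{equation}\label{leibniz}
d\beta=(-1)^{j-1}\,d\psi^j\wedge\alpha_j\qquad\text{for each }j=1,\dots,m-1.
\end{equation}
By the Leibniz rule, $d\beta$ is also the sum of these $m-1$ expressions. Hence $d\beta=(m-1)\,d\beta$, and $d\beta=0$ because $m\ge3$. For $j=1$, equation \eqref{leibniz} now reads
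\[
d\psi^1\wedge\psi^2\wedge\dots\wedge\psi^{m-1}=0.
\]
The forms $\psi^2,\dots,\psi^{m-1}$ are arbitrary and the pairing $\Lambda^2W\times\Lambda^{m-2}W\to\Lambda^mW$ is perfect, so $d\psi^1=0$.
\end{proof}

\begin{theorem}
A $p$-K\"ahler holomorphically parallelizable solvmanifold is $q$-K\"ahler for $p\le q\le n$.
\end{theorem}

\begin{proof}
We may assume $p\le n-2$. By Lie's theorem, the solvable complex Lie algebra $\g$ has ideals of every dimension from $0$ to $n$. Choose one, $\ab$, of dimension $p-1$, and let $W\subset\g^*$ be its annihilator, which has dimension $m=n-p+1$. For $\varphi\in W$ we have $d\varphi(X,Y)=-\varphi([X,Y])=0$ whenever $X\in\ab$, so $dW\subset\Lambda^2W$. By Lemma \ref{closed}, any basis $\theta^1,\dots,\theta^m$ of $W$ consists of closed forms. Hence $i\sum_j\theta^j\wedge\bar\theta^j$ is closed, and Lemma \ref{wedge} applies.
\end{proof}

This completes the proof of the Main Theorem.

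\end{document}
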